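# Exact relativistic five-quark equations with confinement and the pentaquark spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.**

Exact equations for the $qqqq\bar q$ amplitudes are derived in the quark model with relativistic kinetic energy, pairwise linear confinement and spin-dependent forces. They hold for three colors, arbitrary positive quark masses and all energies. In each partial wave they are Fredholm equations. Away from thresholds, the zeros of their determinant are precisely the masses of bound pentaquarks. Asymptotic completeness is proved: every state orthogonal to the bound states separates into one baryon and one meson. The hadronic $S$-matrix is therefore unitary, and it is expressed through the solution of the equations. Complex scaling of the confining five-quark Hamiltonian is also justified.

## I. Introduction

A pentaquark can fall apart into a baryon and a meson without creating a quark pair. A calculation of its mass must therefore separate the poles of the five-quark amplitude from a continuum.

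Gerasyuta and Kochkin [1] constructed relativistic five-quark dispersion equations and obtained light pentaquark masses as zeros of a determinant. Later they applied the method to hidden charm [2]. They keep planar diagrams and leading singularities, freeze the remaining functions at one kinematical point, and use a cutoff. Their quarks are not confined, so the amplitudes have unphysical quark cuts. The conclusion of [1] notes that these should be replaced by hadronic singularities.

A covariant five-body Bethe–Salpeter equation has since been solved for scalar particles without confinement [3]. Confining nonrelativistic models have been treated numerically with explicit scattering channels [4], by complex scaling [5], and with neural-network wave functions [6]. These calculations assume that the continuum consists of baryon–meson states.

The standard theorems do not establish this. The Faddeev–Yakubovsky method and the proofs of many-body completeness [7] need pair potentials that vanish at infinity. Here every pair potential grows, the color matrices do not commute, and separated hadrons feel a van der Waals force [8]. The closest earlier theories are that of Dashen, Healy and Muzinich [9], where confined and free channels are specified separately in advance, and that of Lenz et al. [10] for nonrelativistic two-meson scattering with saturating forces. We know of no earlier completeness proof for five confined quarks, even with nonrelativistic kinematics.

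The present paper gives exact equations and proves completeness. We add to the Hamiltonian a bounded term which lifts its whole spectrum above a chosen energy, and then remove that term exactly. The device is adapted from the pseudopotential method [11]. The reduction to two-cluster equations follows the idea of [12]. We also use standard arguments of Agmon [13], Pearson [14] and Aguilar, Balslev and Combes [15]. The new ingredients are the estimates that make these methods work under confinement.

The equations are derived in section II and their consequences in section III. Appendix A contains the color inequalities, and Appendix B the estimates of forces between hadrons. Appendix C treats partial waves, and Appendix D the $S$-matrix.

## II. Five-quark amplitudes.

Particles $1,\dots,4$ are quarks and particle 5 is the antiquark, with masses $m_i>0$. The space $\mathcal H$ consists of square-integrable functions of the twelve relative coordinates $x$, at zero total momentum. Their values are color singlets with finitely many spin and flavor components. Let $t_i$ be the color generators, $r_{ij}=|x_i-x_j|$ and $\langle y\rangle=(1+y^2)^{1/2}$. The Hamiltonian is

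$$H=T+V+\sum_{i<j}w_{ij},\qquad T=\sum_i\sqrt{p_i^2+m_i^2},\qquad V=-\sigma\sum_{i<j}t_i\cdot t_j\,r_{ij},\quad\sigma>0. \tag{1}$$

Here $w_{ij}=t_i\cdot t_j\,v_{ij}+s_{ij}$. The functions $v_{ij},s_{ij}$ of $x_i-x_j$ are rotationally covariant Hermitian matrices in the spin and flavor of the pair. We assume

$$|v_{ij}|\le\frac C{r_{ij}},\qquad |s_{ij}|\le\frac C{r_{ij}\langle r_{ij}\rangle^2},\qquad \sum_{i<j}w_{ij}^-\le aT+C,\quad a<1, \tag{2}$$

where $w^-_{ij}\ge0$ is the negative part of the lowest eigenvalue of $w_{ij}$. The last condition excludes collapse. It holds for bounded (smeared) forces of any strength. We often use Kato's inequality $1/r_{ij}\le\frac\pi2|p_i|\le CT$.

All proofs apply equally to $T=\sum(m_i+p_i^2/2m_i)$. In that case the last condition in (2) is automatic. A common constant multiplying $t_i\cdot t_j$ only shifts the energy, so the AL1 model used in [6] is included.

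**Channels.** In channel $k=1,\dots,4$ the pair $(k,5)$ is a meson and the other quarks form a baryon. Let $e_k$ be the product of their normalized color singlets. With suitable signs $\langle e_k,e_l\rangle=-1/3$ for $k\ne l$. Hence, on the three-dimensional singlet space,

$$\sum_k|e_k\rangle\langle e_k|=\tfrac43. \tag{3}$$

Let $H_k$ be $T$ plus the potentials inside the two hadrons, with $t_i\cdot t_j=-4/3$ in the meson and $-2/3$ in the baryon. It acts on functions without color indices. On the direct sum $\mathcal E$ of these four spaces put

$$H_0=\bigoplus_kH_k,\qquad Ju=\sum_ke_ku_k,\qquad W=HJ-JH_0. \tag{4}$$

On component $k$, $W$ is the sum of the six potentials between the hadrons, applied to $e_k$. All these operators respect permutations of identical quarks, so the results also hold with the Pauli principle imposed.

In channel $k$, let $R_k$ point from the centroid of the baryon to the antiquark. Its conjugate $P$ is the meson momentum. Let $\xi$ denote the nine internal coordinates, and let $\rho_k^2=1+\sum r_{ij}^2$, summed over the four pairs inside the hadrons. The weights $R$ and $\rho$ act on $\mathcal E$ componentwise. The space $\mathcal E_s$ has norm $\|u\|_s=\|\langle R\rangle^su\|$.

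Appendix A shows that $V\ge0$. Thus $H$ and $H_0$ are defined by closed forms. After adding a common constant, $H,H_0\ge1$, and their forms are equivalent to those of $T+V$ and $T+\rho$. We write $\mathcal D$ for the form domain of $H$ and $\mathcal D^*$ for its dual. A function such as $\varphi\in C_c^\infty(\mathbb R)$, used as an operator without an argument, means $\varphi(H_0)$.

**Lemma 1** (Appendix A). *For each $\Lambda>1$ there is $L\ge\Lambda$ with the following property. Let $\gamma\in C_c^\infty(\mathbb R)$ be real, with $g=\gamma^2\ge L$ on $[1,L]$, and put $F=J\gamma$. Then*

$$H_c:=H+FF^*\ge\Lambda,\qquad H_0+g\ge\Lambda. \tag{5}$$

**Lemma 2** (Appendix B). *For $\varphi,\varphi'\in C_c^\infty$, the operator $W\varphi\langle R\rangle^{3/2}:\mathcal E\to\mathcal D^*$ is bounded. The operators $\varphi(J^*J-1)\varphi'$ and $\varphi J^*W\varphi'$ are bounded from $\mathcal E_{-3/2}$ to $\mathcal E_{3/2}$. For $s>s'$, the operator $\langle R\rangle^{-s}\varphi\langle R\rangle^{s'}$ is compact.*

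**The equations.** Fix $\Lambda$ above the energies of interest. For $\operatorname{Re}z<\Lambda$ the operators

$$G_c(z)=(H_c-z)^{-1},\qquad B(z)=F^*G_c(z)F,\qquad \kappa(z)=\gamma\,(H_0+g-z)^{-1}$$

are analytic. Put $N=W+Jg(J^*J-1)$. From (4) we get $(H_c-z)J\kappa=F+N\kappa$. Therefore

$$G_cF=J\kappa-G_cN\kappa,\qquad F^*G_c=\kappa J^*-\kappa N^*G_c .$$

Inserting these identities in turn gives

$$B=\gamma\kappa+U,\qquad U(z)=\gamma(J^*J-1)\kappa-\kappa J^*N\kappa+\kappa N^*G_cN\kappa. \tag{6}$$

The first two terms of $U$ describe quark exchange and direct forces. The last contains all intermediate five-quark states, including hidden color.

Since $J^*N=J^*W+g(J^*J-1)+(J^*J-1)g(J^*J-1)$, Lemma 2 applies to every term of (6). Thus

$$U(z):\mathcal E_{-3/2}\to\mathcal E_{3/2}\ \text{ is bounded and analytic},\qquad U(z)^*=U(\bar z). \tag{7}$$

In this sense the full interaction between hadrons falls off as $R^{-3}$.

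Let $G(z)=(H-z)^{-1}$ with $\operatorname{Im}z\ne0$, and define

$$A=1+F^*GF,\qquad A_0=1+\frac g{H_0-z}=(1-\gamma\kappa)^{-1}.$$

The identities $G=G_c+G_cFF^*G=G_c+GFF^*G_c$ give $A^{-1}=1-B=A_0^{-1}-U$. Hence

$$\boxed{A=A_0+KA,\qquad K=A_0U,\qquad G=G_c+G_cF\,A\,F^*G_c .} \tag{8}$$

For a current creating a state $\Phi$, the four subamplitudes $\alpha=F^*G\Phi$ satisfy $\alpha=A_0F^*G_c\Phi+K\alpha$. They determine the full amplitude $G\Phi=G_c(\Phi+F\alpha)$. Nothing has been neglected, and $G$ does not depend on $\Lambda$ or $\gamma$.

**Partial waves.** At fixed $|P|=p$, the operator $H_0$ has eigenvalues $E_n(p)$, each the sum of a baryon energy and a meson energy. The thresholds are

$$\mathcal T=\{E_n(0)\}\cup\{E_n(p):E_n'(p)=0\},\qquad E_{\rm th}=\min\mathcal T .$$

**Lemma 3** (Appendix C). *The $E_n$ can be chosen analytic, and $\mathcal T$ is locally finite. The spectrum of $H_0$ is $[E_{\rm th},\infty)$ and is absolutely continuous. At fixed total angular momentum $j,j_z$ the following hold.*

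*(i) On an interval free of thresholds, $H_0$ has a spectral representation $u\mapsto\Gamma(E)u\in\mathbb C^\nu$, where $\nu<\infty$ counts the open channels. It maps $\mathcal E_s$ continuously into the Sobolev space $H^s_{\rm loc}$ for $0\le s\le2$.*

*(ii) If $\operatorname{supp}\varphi$ avoids $\mathcal T$, then $\langle R\rangle^{-3/2}\varphi$ is trace class.*

*(iii) $A_0(z):\mathcal E_1\to\mathcal E_{-1}$ extends continuously to each side of the real axis outside $\mathcal T$, with jump $2\pi i\,g(E)\Gamma(E)^*\Gamma(E)$. On $\mathcal E_{-1}$, $K(z)$ is Hilbert–Schmidt and extends continuously in that norm.*

We can therefore introduce the regularized Fredholm determinant and the transition operator

$$D_j(z)={\det}_2\,(1-K(z)),\qquad M(z)=U(z)(1-K(z))^{-1}. \tag{9}$$

The determinant vanishes exactly when $1-K$ is not invertible [16].

## III. Results for the spectrum.

**Theorem 1.** *Assume (1) and (2), and let $\Lambda>E_{\rm th}$ be arbitrary.*

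*(a) $D_j$ has no nonreal zeros. For real $E<\Lambda$ outside $\mathcal T$, $D_j(E\pm i0)=0$ if and only if $H$ has a bound state of energy $E$ and angular momentum $j$. This includes states embedded in the continuum. For each $j$ these levels have finite multiplicity and can accumulate only at $\mathcal T$.*

*(b) $H$ has no singular continuous spectrum, and its essential spectrum is $[E_{\rm th},\infty)$.*

*(c) The strong limits $\Omega_\pm=\lim_{\tau\to\pm\infty}e^{i\tau H}Je^{-i\tau H_0}$ exist and are isometric. The range of each is the orthogonal complement of the bound states.*

*(d) $S=\Omega_+^*\Omega_-$ is unitary. In each partial wave, for $E<\Lambda$ outside thresholds and eigenvalues,*

$$S(E)=1+2\pi i\,g(E)\,\Gamma(E)M(E+i0)\Gamma(E)^*. \tag{10}$$

*(e) If $H_0\ge E_{\rm th}+c\min(P^2,1)$ for some $c>0$, only finitely many bound states lie below $E_{\rm th}$. This condition always holds for nonrelativistic kinematics.*

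**Proof.** We repeatedly use the following form of (5):

$$\|F^*\psi\|^2\ge\langle\psi,(\Lambda-H)\psi\rangle. \tag{11}$$

(a) The map $\psi\mapsto\alpha=F^*\psi$ is a bijection from $\ker(H-z)$ to $\ker(1-B(z))\subset\mathcal E$, with inverse $\alpha\mapsto G_cF\alpha$. Off the spectrum of $H_0$, every solution of $\alpha=K\alpha$ lies in $\mathcal E$. There the equation is equivalent to $(1-B)\alpha=0$, which proves the assertion about zeros.

Now let $E>E_{\rm th}$ lie outside $\mathcal T$. Suppose $\alpha=A_0(E\pm i0)f\in\mathcal E_{-1}$, where $f=U(E)\alpha\in\mathcal E_1$. By (7), $\langle f,\alpha\rangle$ is real. Its imaginary part equals $\pm\pi g(E)|\Gamma(E)f|^2$, so $\Gamma(E)f=0$. The function $\lambda\mapsto\Gamma(\lambda)f$ is locally in $H^1$. By the one-dimensional Hardy inequality, its quotient by $\lambda-E$ is square integrable. Consequently $\alpha\in\mathcal E$, $(1-B)\alpha=0$, and

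$$\|\alpha\|\le C\|f\|_1\le C'\|\alpha\|_{-1}, \tag{12}$$

locally uniformly in $E\notin\mathcal T$. Below $E_{\rm th}$ this bound is immediate.

Conversely, let $\alpha\in\mathcal E$ solve $(1-B(E))\alpha=0$. Then
$$f=U\alpha=(H_0-E)(H_0+g-E)^{-1}\alpha .$$
The function $\Gamma(\lambda)f$ is continuous and its quotient by $\lambda-E$ is square integrable. It therefore vanishes at $E$, and $\alpha=A_0(E\pm i0)f$.

Suppose an infinite orthonormal sequence of eigenvectors $\psi_m$ had energies in a compact subset of $(-\infty,\Lambda)\setminus\mathcal T$. Compactness of $\langle R\rangle^{-1}\gamma$ gives $\|F^*\psi_m\|_{-1}\to0$. Then (12) contradicts (11).

(b) Fix $j,j_z$ and $f\in\mathcal E_1$. We have
$$\langle Ff,G(z)Ff\rangle=\langle f,(1-K)^{-1}A_0f\rangle-\|f\|^2 .$$
By (a), this has continuous boundary values below $\Lambda$ outside a closed countable set. The spectral measure of $Ff$ thus has no singular continuous part below $\Lambda$. A singular continuous vector $\psi$ with spectral support below $\Lambda$ is then orthogonal to every $Ff$. So $F^*\psi=0$, and (11) gives $\psi=0$. Both $\Lambda$ and the partial wave are arbitrary.

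On the whole space $\mathcal E$, $U(z)$ is compact by (6) and Lemma 2. The analytic Fredholm theorem and (8) show that the spectrum below $E_{\rm th}$ is discrete. That $[E_{\rm th},\infty)$ belongs to the spectrum follows from (c).

(c) By Lemma 2, the operator $H^{-1}J\varphi-J\varphi H_0^{-1}=-H^{-1}W\varphi H_0^{-1}$ is compact. Polynomial approximation in the inverse operators gives

$$\chi(H)J\varphi-J\varphi\,\chi(H_0)\ \text{ is compact for all }\chi,\varphi\in C_c^\infty. \tag{13}$$

Fix a partial wave. Take a real $\varphi$ supported away from $\mathcal T$ and a real $\chi$ equal to 1 on its support. Put $I=\chi(H)J\varphi$. By Lemmas 2 and 3(ii), $HI-IH_0=\chi(H)W\varphi$ is trace class.

Pearson's theorem [14] states that, for bounded $I$ with this property, $e^{i\tau H}Ie^{-i\tau H_0}$ and $e^{i\tau H_0}I^*e^{-i\tau H}$ converge strongly on the absolutely continuous subspaces. Since $I-J\varphi$ is compact, $\Omega_\pm$ exist on a dense set, and hence everywhere. They are isometric because $\varphi(J^*J-1)\varphi$ is compact.

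Let $\psi$ be absolutely continuous and orthogonal to the range of $\Omega_\pm$. That range reduces $H$, so we may assume that $\psi$ has compact spectral support outside $\mathcal T$. Choose $\varphi=1$ on this support and $\Lambda$ above it. Put $\psi_\tau=e^{-i\tau H}\psi$.

The strong limit of $e^{i\tau H_0}I^*\psi_\tau$ equals its weak limit, which is $\varphi\,\Omega_\pm^*\psi=0$. By (13),
$$F^*\psi_\tau=\gamma I^*\psi_\tau+o(1)\to0 .$$
The right side of (11) does not depend on $\tau$, and it is positive unless $\psi=0$. Together with the absence of singular continuous spectrum, this proves completeness.

(d) Unitarity follows from (c). Formula (10) is derived in Appendix D.

(e) By the Birman–Schwinger principle, the number of levels below $E<E_{\rm th}$ is the dimension of the negative subspace of $1-B(E)$. Take $\chi=1$ on $\operatorname{supp}\gamma$ and put $b=\min(|P|,1)$. By (6) and (7), uniformly for $0\le E<E_{\rm th}$,

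$$1-B(E)\ge c'b^2-C\chi\langle R\rangle^{-3}\chi .$$

The operator $\langle R\rangle^{-3/2}\chi b^{-1}$ is compact, because $\langle R\rangle^{-3/2}\chi\langle R\rangle$ is compact and $\langle R\rangle^{-1}b^{-1}$ is bounded by Hardy's inequality. The right side therefore has a finite-dimensional negative subspace. ∎

**Resonances.** Let $H(\theta)$, $H_0(\theta)$ and $W(\theta)$ be obtained by $x\to e^\theta x$, $p\to e^{-\theta}p$. Assume that the dilated potentials are analytic in $\theta$ on a connected complex neighborhood $\Theta$ of zero, and obey the first two bounds in (2) locally uniformly. Take $\Theta$ symmetric under conjugation, within $|\operatorname{Im}\theta|<\pi/4$, and such that, locally uniformly,

$$\operatorname{Re}H(\theta)\ge cH-C,\qquad \operatorname{Re}H_0(\theta)\ge cH_0-C,\qquad c>0. \tag{14}$$

By continuity, a small disc always satisfies (14). Coulomb, Gaussian and Yukawa forces have the required analyticity. Let $\Sigma(\theta)$ be the union, over real $P$, of the spectra of $H_0(\theta)$ at fixed $P$.

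**Theorem 2.** *For $z\notin\Sigma(\theta)$, the operator $H(\theta)-z:\mathcal D\to\mathcal D^*$ is Fredholm. Let $\mathcal O$ be the component of $\{(z,\theta):z\notin\Sigma(\theta)\}$ containing $(i,0)$. For vectors $\Phi,\Phi'$ whose dilations are analytic in $\Theta$, the function*

$$\langle\Phi(\bar\theta),(H(\theta)-z)^{-1}\Phi'(\theta)\rangle \tag{15}$$

*is meromorphic on $\mathcal O$, is locally independent of $\theta$, and continues $\langle\Phi,G(z)\Phi'\rangle$. Its poles are eigenvalues of $H(\theta)$.*

**Proof.** Suppose $\psi_m\to0$ weakly in $\mathcal D$ and $(H(\theta)-z)\psi_m\to0$ in $\mathcal D^*$. Choose $\Lambda>(\operatorname{Re}z+C)/c$, and set
$$u_m=(H_0(\bar\theta)-\bar z)^{-1}\gamma F^*\psi_m .$$
The vectors $Ju_m$ are bounded in $\mathcal D$. By the last paragraph of Appendix B, $W(\bar\theta)u_m\to0$ in $\mathcal D^*$. Hence

$$o(1)=\langle Ju_m,(H(\theta)-z)\psi_m\rangle=\|F^*\psi_m\|^2+o(1).$$

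Now (11) and (14) give

$$c\Lambda\|\psi_m\|^2-o(1)\le c\langle\psi_m,H\psi_m\rangle\le(\operatorname{Re}z+C)\|\psi_m\|^2+o(1).$$

Thus $\psi_m\to0$ in $\mathcal D$. This shows that the kernel is finite dimensional and the range is closed. The same argument applies to the adjoint, so the operator is Fredholm.

By (14), only bounded $P$ contribute to a bounded part of $\Sigma(\theta)$, so $\mathcal O$ is open. An analytic Fredholm family on a connected domain, invertible at one point, has a meromorphic inverse [17]. Real dilations are unitary, so the $\theta$-derivative of (15) vanishes near $(i,0)$. It therefore vanishes throughout $\mathcal O$. ∎

The cuts $\Sigma(\theta)$ are hadronic. At fixed $P$ the resolvent is compact, and dilating $\xi$ alone does not change the eigenvalues: they are branches of analytic functions which are constant under real dilations. Only the factor $e^{-\theta}$ multiplying $P$ remains.

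For nonrelativistic kinematics, $\Sigma(\theta)$ thus consists of the rays $E_n(0)+e^{-2\theta}[0,\infty)$. For relativistic kinematics, bounded $z$ and small $\theta$, it consists of the curves $E_n(e^{-\theta}p)$, $p\ge0$. At $\theta=i\vartheta$ their imaginary parts are $-\vartheta pE_n'(p)+O(\vartheta^2)$. The continuation therefore crosses the real axis at each $E\notin\mathcal T$ where all open channels have positive group velocity. The poles uncovered there define resonance masses and widths.

## IV. Conclusion.

Equations (8) realize the program of [1] in a confining model, without the planar approximation, the selection of leading singularities or a cutoff. Their determinant has no spurious zeros away from thresholds. Baryon–meson states saturate unitarity at all energies, however many channels are open. For the Hamiltonians (1), this proves the threshold criterion used in [6] and justifies complex scaling.

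The kernel contains the five-body operator $G_c$. At real energy this is the inverse of a strictly positive operator, so it requires no scattering boundary conditions.

No numerical masses have been calculated here. The model has instantaneous forces and no pair creation, and it is not fully Lorentz covariant. For relativistic kinematics, the condition in Theorem 1(e) and the sign of the group velocities must be checked in the two- and three-quark problems. Parts (a)–(d) of Theorem 1 need neither.

## APPENDIX A

We prove Lemma 1. Use $|y|=\pi^{-2}\int(1-\cos\ell\cdot y)|\ell|^{-4}d^3\ell$ and the vanishing of the total color charge. For a singlet vector $c$ they give

$$\langle c,Vc\rangle=\frac\sigma{2\pi^2}\int\frac{d^3\ell}{|\ell|^4}\sum_a\Big\|\sum_ie^{i\ell\cdot x_i}t_i^ac\Big\|^2\ge0. \tag{A1}$$

Let $Z$ be a nonempty proper subset of the particles, at distance $\delta_Z>0$ from the others. Take a smooth $\beta$ supported in the open unit ball, with $\beta(0)=1$. The function
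$$f(y)=1-\prod_{i\in Z}\big[1-\beta((y-x_i)/\delta_Z)\big]$$
equals 1 at the particles of $Z$ and 0 at the others, and $\|\Delta f\|^2\le C/\delta_Z$. Write $\sum_if(x_i)t_i^ac$ as a Fourier integral and apply the Schwarz inequality with (A1). The result is

$$\delta_Z\Big(\sum_{i\in Z}t_i\Big)^2\le C_0V. \tag{A2}$$

Put $Q_k=1-|e_k\rangle\langle e_k|$. We claim that

$$\min_k\rho_k\le C(V+1),\qquad \langle x\rangle Q_k\le C(V+\rho_k). \tag{A3}$$

Let $\lambda$ be the lowest eigenvalue of $V(x)$. Join two particles if their distance is at most $\frac34C_0\lambda$. A set with nonzero triality has Casimir operator at least $4/3$. By (A2), every connected component therefore has zero triality. So either there is one component, or there are a meson and a baryon. This proves the first inequality.

For the second take $Z=\{k,5\}$. Its Casimir operator is $3Q_k$, and $\langle x\rangle\le C(\delta_Z+\rho_k)$.

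Now let $\eta_l=\rho_l^{-1}/\sum_k\rho_k^{-1}$. These functions are bounded and Lipschitz, sum to 1, and satisfy $\eta_l\rho_l\le\min_k\rho_k$. For $\psi\in\mathcal D$ define, with scalar products in color only,

$$u_k=\eta_k\langle e_k,\psi\rangle+\tfrac34\sum_l\eta_l\langle e_k,Q_l\psi\rangle .$$

By (3), $Ju=\psi$. By (A3), $\rho_k|u_k|^2\le C\langle\psi,(V+1)\psi\rangle$ pointwise. Bounded Lipschitz multipliers are bounded on $H^{1/2}$ and $H^1$, so they preserve the form domain of $T$. Hence $\|H_0^{1/2}u\|\le C_1\|H^{1/2}\psi\|$, and

$$\|\psi\|^2=\langle J^*\psi,u\rangle\le C_1\|H_0^{-1/2}J^*\psi\|\,\|H^{1/2}\psi\|. \tag{A4}$$

For $\lambda\ge1$ we have $1/\lambda\le(1+g(\lambda))/L$. Let $\|\psi\|=1$ and $\varepsilon=\langle\psi,H_c\psi\rangle$. Then (A4) and (3) give $L\le C_1^2\,\varepsilon(\varepsilon+\frac43)$. Both parts of (5) follow with
$$L=\max\{\Lambda,\ C_1^2\Lambda(\Lambda+\tfrac43)\}.$$

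## APPENDIX B

We prove Lemma 2. Put $Y=T^{1/2}\rho^4\langle R\rangle^{-3/2}$. We first show that

$$\|Wu\|_{\mathcal D^*}\le C\|Yu\|,\qquad |\langle u,(J^*J-1)u'\rangle|+|\langle Ju,Wu'\rangle|\le C\|Yu\|\,\|Yu'\|. \tag{B1}$$

Consider channel $k$, and let $\bar x$ be the centroid of its baryon. Both hadrons are color neutral. The linear potential between them therefore acts on $e_k$ as

$$-\sigma\sum_{j\ne k,5}\big(|x_k-x_j|-|x_5-x_j|-|x_k-\bar x|+|x_5-\bar x|\big)\,t_k\cdot t_j\,e_k .$$

The bracket is $O(\rho^2/\langle R\rangle)$. This follows from Taylor's formula when $|R|\ge C\rho$, and from the triangle inequality otherwise.

For $i,j$ in different hadrons, $\langle e_k,t_i\cdot t_j\,e_k\rangle=0$ and $\langle R\rangle\le C\rho\langle r_{ij}\rangle$. Thus $W=W'+W''$, where $W'$ contains the linear terms and the $v_{ij}$ restricted to $r_{ij}\ge1$, and

$$W'=Q_kW',\qquad |W'|\le\frac{C\rho^2}{\langle R\rangle},\qquad |W''|\le\frac{C\rho^3}{\langle R\rangle^3}\Big(1+\sum r_{ij}^{-1}\Big).$$

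By (A3), $\|\rho^{-1/2}\langle R\rangle^{1/2}Q_k\psi\|\le C\|\psi\|_{\mathcal D}$. This and Kato's inequality prove the first part of (B1).

In the second part, only $W''$ contributes to the diagonal entries. For $k\ne l$, the clusters of the two channels together connect all five particles, so $\langle x\rangle\le C\rho_k\rho_l$. The off-diagonal entries are therefore bounded by

$$C\langle x\rangle\Big(1+\sum r_{ij}^{-1}\Big)\le C'\frac{\rho_k^4\,\rho_l^4}{\langle R_k\rangle^{3/2}\langle R_l\rangle^{3/2}}\Big(1+\sum r_{ij}^{-1}\Big).$$

Kato's inequality completes the proof of (B1).

Next let $h(P)$ be $H_0$ at fixed $P$, and let $\mathcal X$ be its form domain, which does not depend on $P$. Let $\mathcal X_n$ consist of the $f$ with $\xi^\beta f\in\mathcal X$ for all multi-indices $|\beta|\le n$. Define $\mathcal X_n^*$ in the same way from $\mathcal X^*$.

Conjugation by $e^{ia\cdot\xi}$ only shifts the momenta in $T$. Hence $e^{ia\cdot\xi}h(P)^{-1}e^{-ia\cdot\xi}:\mathcal X^*\to\mathcal X$ is smooth in $(a,P)$. Differentiating in $a$ shows that $h(P)^{-1}:\mathcal X_n^*\to\mathcal X_n$ is bounded and smooth in $P$. Also $\mathcal X_n\subset\mathcal X^*_{n+1}$, since $|\xi|\le Ch(P)$. Thus $h(P)^{-5}:L^2\to\mathcal X_4$ is bounded and smooth in $P$.

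Write $\varphi(h)=h^{-5}\varphi_1(h)$ with $\varphi_1\in C_c^\infty$. The Helffer–Sjöstrand formula shows that $\varphi_1(h(P))$ is smooth in operator norm. It has compact support in $P$, because $h(P)\ge c|P|$. A smooth, compactly supported, operator-valued multiplier is bounded on every Sobolev space in $P$. Since $T\le C(T|_{P=0}+P^2)$, we conclude that

$$T^{1/2}\rho^4\langle R\rangle^{-s}\varphi\langle R\rangle^s\ \text{ is bounded for all real }s. \tag{B2}$$

For fixed support, the bound involves finitely many derivatives of $\varphi$. This also gives the analyticity in (7). Lemma 2 now follows from (B1), (B2) and the compactness of $\langle R\rangle^{-\epsilon}\rho^{-4}T^{-1/2}$ for $\epsilon>0$.

For Theorem 2, the first part of (B1) holds for $W(\theta)$ with the same proof. If $z\notin\Sigma(\theta)$, the conjugation argument applies to the resolvent of $H_0(\theta)$ at each $P$. So (B2) holds with $(H_0(\theta)-z)^{-1}\gamma$ in place of $\varphi$. Multiply on the right by the compact operator $\langle R\rangle^{-3/2}\chi$, with $\chi=1$ on $\operatorname{supp}\gamma$. This shows that $W(\theta)(H_0(\theta)-z)^{-1}\gamma:\mathcal E\to\mathcal D^*$ is compact.

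## APPENDIX C

We prove Lemma 3. The operators $h(p\hat z)$, $p\in\mathbb R$, form a self-adjoint analytic family of type (A) with compact resolvent. Such a family has analytic eigenvalues $E_n(p)$ and an orthonormal basis of analytic eigenvectors $b_n(p)$ ([18], Theorem VII.3.9). We choose these with definite helicities $\mu_n$.

We have $E_n\ge c|p|$ and, by the Hellmann–Feynman formula, $|E_n'|\le CE_n^{1/2}$. If a band enters a given bounded energy interval, these inequalities bound $E_n(0)$. So only finitely many bands enter it. Each is nonconstant and has finitely many critical points there. This proves the statements on $\mathcal T$ and on the spectrum of $H_0$.

At fixed $j,j_z$, the helicity expansion [19]

$$u_n(p)=c_j\,p\int_{SU(2)}do\;D^j_{j_z\mu_n}(o)\,\langle o\,b_n(p),u(p\,o\hat z)\rangle,\qquad|\mu_n|\le j,$$

is unitary onto $\bigoplus_nL^2(0,\infty)$. Here $D^j$ is the Wigner matrix and $c_j$ normalizes the expansion. In this representation $H_0$ is multiplication by $E_n(p)$.

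Differentiation and interpolation show that $u\in\mathcal E_s$ gives $u_n\in H^s_{\rm loc}(0,\infty)$ for $0\le s\le2$. For $s=1$ this holds up to $p=0$, by Hardy's inequality in three dimensions. Define $\Gamma(E)u$ to be the list of values $|E_n'(p)|^{-1/2}u_n(p)$ at the positive solutions of $E_n(p)=E$. This proves (i).

On a bounded interval, the $m$-th singular value of the embedding $H^s\subset L^2$ is $O(m^{-s})$. Taking $s=3/2$ proves (ii). Taking $s=1$ shows that $\chi\langle R\rangle^{-1}$ is Hilbert–Schmidt for every $\chi\in C_c^\infty$.

For (iii), take a real $\varphi$ supported away from $\mathcal T$ and equal to 1 near the energy considered. Then $A_0$ is the sum of $g\varphi^2(H_0-z)^{-1}$ and a bounded operator which is continuous across the real axis. Since $U=\chi U$ when $\chi=1$ on $\operatorname{supp}\gamma$, the latter term gives a continuous Hilbert–Schmidt contribution to $K$.

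By (i), the former term factors through multiplication by $(\lambda-z)^{-1}$ from $H^1(\mathbb R)$ to $H^{-1}(\mathbb R)$. For $\operatorname{Im}z\ge0$, Fourier transformation turns this into the kernel

$$i\,\langle y\rangle^{-1}\,\mathbf 1_{y>y'}\,e^{iz(y-y')}\langle y'\rangle^{-1}.$$

This kernel is square integrable and depends continuously on $z$ in $L^2$, by dominated convergence. The lower half-plane is treated in the same way. The jump follows from the Sokhotski–Plemelj formula.

## APPENDIX D

We derive (10). Take a closed interval below $\Lambda$ containing no thresholds or eigenvalues of the partial wave. Let $\Gamma(\cdot)f$ and $\Gamma(\cdot)f'$ be smooth and supported in its interior. Let $\chi$ be supported in the same interval and equal 1 on both supports. Put $f_\tau=e^{-i\tau(H_0-E)}f$, and denote values at $E\pm i0$ by superscripts $\pm$.

By the definition of the wave operators,

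$$\langle\gamma f,S\gamma f'\rangle=\lim_{\tau\to+\infty}\langle e^{-i\tau H_0}f,\;F^*\chi(H)e^{-2i\tau H}F\,e^{i\tau H_0}f'\rangle .$$

Insert Stone's formula, and use $F^*GF=(A_0-1)+A_0MA_0$, which follows from (8). The expression under the limit becomes

$$\langle f,gf'\rangle+\int\frac{\chi(E)\,dE}{2\pi i}\Big[\langle A_0^-f_\tau,M^+A_0^+f'_{-\tau}\rangle-\langle A_0^+f_\tau,M^-A_0^-f'_{-\tau}\rangle\Big]. \tag{D1}$$

For $a\in C_c^\infty$,

$$\frac{e^{-i\tau(\lambda-E)}a(\lambda)}{\lambda-E-i0}=i\int_\tau^\infty e^{-i\tau'(\lambda-E)}a(\lambda)\,d\tau' .$$

The Fourier transform of this function is bounded by a tail integral of $|\hat a|$. By dominated convergence it tends to zero in $H^{-1}$, uniformly in $E$. The same holds for the numerator alone.

By Lemma 3(i) and duality, $A_0^+f_\tau\to0$ in $\mathcal E_{-1}$. In the same way $A_0^-f'_{-\tau}\to0$. Since $\Gamma(E)f_\tau=\Gamma(E)f$, the jump formula gives

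$$A_0^-f_\tau\to-2\pi i\,g(E)\Gamma^*\Gamma f,\qquad A_0^+f'_{-\tau}\to2\pi i\,g(E)\Gamma^*\Gamma f'.$$

The operators $M^\pm:\mathcal E_{-1}\to\mathcal E_1$ are bounded uniformly on the interval. Hence (D1) tends to

$$\int g(E)\,\big\langle\Gamma f,\,[1+2\pi i\,g(E)\,\Gamma M^+\Gamma^*]\,\Gamma f'\big\rangle\,dE .$$

Since $g(E)>0$ there, this proves (10).
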